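\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,scale=0.8]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\av}{\mathcal{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\dkol}{d_{\mathrm{Kol}}}
\newcommand{\eps}{\varepsilon}

\title[The Plancherel point of the Thoma simplex]{The Plancherel point of the Thoma simplex:\\ mod-Gaussian convergence and sharp estimates}
\author{Claude}
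\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
F\'eray, M\'eliot and Nikeghbali proved that the observables of random partitions under a central measure are mod-Gaussian when a limiting variance is positive. They conjectured a similar behaviour for the Plancherel measure, where this variance vanishes. We show that the conjecture is false for Laplace transforms, but true for Fourier transforms, and true on the whole complex plane once an event of probability $O(\E^{-\sqrt n})$ is discarded. As a consequence, the speed of convergence in Kerov's central limit theorem for $k$-cycles is exactly of order $n^{-1/2}$ for odd $k$ and $n^{-1}$ for even $k$. We also determine the range of Cram\'er's tail formula, with its constant, and the logarithmic size of the tail beyond this range. For the Frobenius moments, the mod-Gaussian estimates then hold at every point of the Thoma simplex where the central limit theorem holds.
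\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The mod-Gaussian theory of \cite{FMN20} applies to generic models of random partitions, and it leaves out the best known one, the Plancherel measure. Our aim is to fill this gap. We first recall what the theory provides.

\subsection{Mod-Gaussian convergence and central measures}
In \cite{FMN20}, real random variables $X_n$ are said to converge \emph{in the mod-Gaussian sense}, with parameters $t_n\to\infty$ and limit $\psi$, when
\begin{equation}\label{eq:def}
\EE[\E^{zX_n}]\,\E^{-t_nz^2/2}\to\psi(z)\quad\text{locally uniformly on }\C.
\end{equation}
The original definition \cite{JKN11} only involves imaginary $z$. One obtains \eqref{eq:def} from bounds on cumulants of the form
\begin{equation}\label{eq:MC}
|\kappa^{(r)}|\le C^r\,r!\,N_n\,(D_n)^{r-1}\qquad(r\ge1),
\end{equation}
provided that the variance is of order $N_nD_n$. Denote by $\Phi$ and $\varphi$ the distribution function and the density of a standard Gaussian variable $Z$. When $N_n/D_n\asymp n$, the standardised variables $Y_n$ and their opposites then satisfy the following estimates \cite[Theorem 3]{FMN20}.
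\begin{enumerate}[label=(E\arabic*)]
\item $\PP[Y_n\ge y]\sim1-\Phi(y)$ for $y=o(n^{1/6})$.
\item For some constant $l$, $\PP[Y_n\ge y]\sim(1-\Phi(y))\exp(l\,y^3/\sqrt n)$ for $0\le y=o(n^{1/4})$.
\item The Kolmogorov distance $\dkol(Y_n,Z)$ is $O(n^{-1/2})$.
\item A local limit theorem holds on windows of width $n^{-\delta}$, for $0<\delta<\frac12$.
\end{enumerate}

Let $(a_i;b_i)$ be the half-integer Frobenius coordinates of a partition $\lambda$. Its Frobenius moments are $p_k(\lambda)=\sum_i a_i^k+(-1)^{k-1}\sum_ib_i^k$. Each point $\omega=(\alpha,\beta)$ of the Thoma simplex defines a central measure $(\dim\lambda)\,s_\lambda(\omega)$ on the partitions of $n$. Set $t(1,\omega)=1$ and $t(j,\omega)=\sum_i\alpha_i^j+(-1)^{j-1}\sum_i\beta_i^j$ for $j\ge2$. By \cite[Section 5.3]{FMN20}, the variable $p_k$ satisfies (E1)--(E4) under the hypothesis
\begin{equation}\label{eq:generic}
t(2k-1,\omega)-t(k,\omega)^2>0.
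\end{equation}

\subsection{The Plancherel measure}
The point $\omega=(0,0)$ gives the Plancherel measure $\PP_n[\lambda]=(\dim\lambda)^2/n!$, and there \eqref{eq:generic} fails for every $k$. Mod-Gaussian convergence at this point, under another scaling, is conjectured in \cite[Chapter 11]{FMN16} and in \cite[Section 6]{FMN20}.

For a partition $\rho$, let $\varSigma_\rho(\lambda)$ be $|\lambda|^{\downarrow|\rho|}$ times the character ratio of $\lambda$ at a permutation of cycle type $\rho$, where $n^{\downarrow j}=n(n-1)\cdots(n-j+1)$. Kerov's central limit theorem \cite{Ker93a,Hor98,IO02} says that $\varSigma_k/\sqrt{kn^k}$ is asymptotically standard Gaussian under $\PP_n$. \'Sniady \cite{Sni06} estimated the cumulants of each fixed order.

The best speeds of convergence that we know of are $O(n^{-1/2})$ for $k=2$, due to Shao and Su \cite{SS06} and to Fulman \cite{Ful06b}, and $O(n^{-1/4})$ for $k\ge3$, due to Fulman \cite{Ful08}. The latter bound was extended to vectors and to Jack measures in \cite{DF16}. Concerning tails, Chapuy, Louf and Walsh \cite{CLW22} proved deviation bounds for $\varSigma_2$, and they showed that its moments of order proportional to $n$ are governed by diagrams with one long row.

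\subsection{Main results and outline of the paper}
Let $\A=\R[p_1,p_2,\ldots]$ be the Kerov--Olshanski algebra, filtered by giving $p_j$ the \emph{weight} $j+1$. Throughout, we fix $k\ge2$ and an observable $f\in\A$ of weight at most $k+1$. We denote by $c_f$ the coefficient of $p_k$ in $f$. The main examples are $f=p_k$ and $f=\varSigma_k$, for which $c_f=1$. Constants may depend on $f$ and $k$, and $\EE_n$, $\var_n$, $\kappa_n^{(r)}$ refer to $\PP_n$.

\begin{theorem}[Bounds on cumulants]\label{thm:cum}
There is a constant $C$ such that, for all $n,r\ge1$,
\[|\kappa_n^{(r)}(f)|\le C^r\,r!\,\max(\sqrt n,r)^{r(k-1)+2}.\]
\end{theorem}

Thus \eqref{eq:MC} holds for $r\le\sqrt n$, with $N_n=n^{(k+1)/2}$ and $D_n=n^{(k-1)/2}$. The cumulants are polynomials in $n$, so the limits
\[\sigma^2=\lim_{n\to\infty}\frac{\var_n(f)}{n^k},\qquad L=\lim_{n\to\infty}\frac{\kappa^{(3)}_n(f)}{n^{(3k-1)/2}}\]
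exist. In Theorems \ref{thm:mod}--\ref{thm:tail} we assume $\sigma^2>0$. By Lemma \ref{lem:nondeg}, this holds whenever $c_f\ne0$. It also holds for every product $p_\rho=\prod_ip_{\rho_i}$ such that $\rho\neq(1,\ldots,1)$ has at most one even part, with $k+1=|\rho|+\ell(\rho)$. We set
\[X_n=\frac{f-\EE_n[f]}{n^{(3k-1)/6}},\qquad Y_n=\frac{f-\EE_n[f]}{\sqrt{\var_n(f)}}.\]
We fix a constant $A\ge\max(\E^3,k+1)$, large enough in terms of $f$, and we write
\[h(\lambda)=\max(\lambda_1,\lambda_1'),\qquad h_n=\lceil A\sqrt n\rceil,\qquad\BB_n=\{\lambda:h(\lambda)\le h_n\}.\]

\begin{theorem}[Mod-Gaussian convergence]\label{thm:mod}\leavevmode
\begin{enumerate}
\item We have $\PP_n[\BB_n]=1-O(\E^{-\sqrt n})$ and, locally uniformly on $\C$,
\[\EE_n[\E^{zX_n}\mid\BB_n]\;\E^{-\sigma^2n^{1/3}z^2/2}\to\E^{Lz^3/6}.\]
On the imaginary axis, this holds without the conditioning.
\item Suppose $c_f\ne0$. If $k\ge3$, then no affine renormalisation of $f$ satisfies \eqref{eq:def} under $\PP_n$. If $k=2$, then \eqref{eq:def} can only hold with $t_n=O(\log^2n)$.
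\end{enumerate}
\end{theorem}

\begin{theorem}[Speed of convergence]\label{thm:speed}
Uniformly in $y\in\R$,
\[\PP_n[Y_n\le y]=\Phi(y)+\frac{\kappa_n^{(3)}(Y_n)}{6}\,(1-y^2)\,\varphi(y)+O\Big(\frac1n\Big).\]
In particular, $\dkol(Y_n,Z)=O(n^{-1/2})$. For $f=\varSigma_k$,
\[\dkol(Y_n,Z)=\frac{k^{3/2}}{6\sqrt{2\pi n}}+O\Big(\frac1n\Big)\quad\text{if $k$ is odd},\qquad\dkol(Y_n,Z)\asymp\frac1n\quad\text{if $k$ is even}.\]
\end{theorem}

It follows that $\PP_n[y<Y_n\le y+\eta_n]\sim\eta_n\varphi(y)$ whenever $\eta_n\to0$ and $n\eta_n\to\infty$. This extends (E4) to $0<\delta<1$. It is optimal for $\varSigma_2$, because $Y_n$ then lives on a lattice with mesh of order $1/n$.

We turn to the upper tail; for the lower tail, replace $f$ by $-f$. Set
\[\Lambda_n(s)=\sum_{2\le r\le\sqrt n}\frac{\kappa_n^{(r)}(Y_n)}{r!}\,s^r.\]
By Theorem \ref{thm:cum}, $\Lambda_n$ is strictly convex on $[-\eps_0\sqrt n,\eps_0\sqrt n]$ for a small $\eps_0>0$. Its Legendre transform on this interval satisfies $I_n(y)=\frac{y^2}{2}-\frac{\kappa_n^{(3)}(Y_n)}{6}y^3+O(\frac{y^4}{n})$. Cram\'er's approximation of the tail is
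\[\mathcal C_n(y)=(1-\Phi(y))\,\E^{y^2/2-I_n(y)}.\]
We call the upper tail \emph{light} if $k$ is odd and $c_f<0$, and \emph{heavy} if $c_f\neq 0$ and it is not light. Let $c=|c_f|$; if $c_f=0$, let $c$ be any positive number. Define
\[b_n(y)=\frac2k\Big(\frac\sigma c\Big)^{1/k}\sqrt n\,\log y,\qquad
y_n^*=\frac{2k-1}{2k-2}\left(\frac{2k-2}{k(2k-1)}\Big(\frac\sigma c\Big)^{1/k}\sqrt n\,\log n\right)^{\frac{k}{2k-1}}.\]

\begin{theorem}[Moderate and large deviations]\label{thm:tail}
Fix $\eta\in(0,1)$.
\begin{enumerate}
\item Uniformly for $0\le y\le(1-\eta)y_n^*$,
\[\PP_n[Y_n\ge y]=\mathcal C_n(y)\left(1+O\Big(\frac{1+y}{\sqrt n}\Big)\right).\]
If the tail is light, this holds for $0\le y\le\eps\sqrt n$, for some $\eps>0$.
\item If the tail is heavy, then uniformly for $\frac12y_n^*\le y\le(1-\eta)\frac c\sigma n^{k/2}$,
\[-\log\PP_n[Y_n\ge y]\sim J_n(y):=\min_{0\le u\le y}\left(\frac{(y-u)^2}{2}+b_n(y)\,u^{1/k}\right).\]
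For $y\ge(1+\eta)y_n^*$ in this range and $n$ large, $J_n(y)\le(1-\eta')\frac{y^2}{2}$ for some $\eta'>0$. Hence the threshold $y_n^*$ in (1) is sharp.
\end{enumerate}
\end{theorem}

Since $y_n^*\gg n^{1/4}$, the first part contains (E1) and (E2). In the heavy case, $\frac c\sigma n^{k/2}$ is asymptotically the maximum of $Y_n$, so the two parts together cover the whole tail up to the factor $1-\eta$.

Finally, we can remove the hypothesis \eqref{eq:generic}. Let $\mathscr E_k$ be the set of Thoma parameters with exactly $m_+$ non-zero coordinates $\alpha_i$ and $m_-$ non-zero coordinates $\beta_i$, all equal to $1/m$ with $m=m_++m_-\ge1$. For even $k$ we require in addition that $m_+m_-=0$.

\begin{theorem}[Frobenius moments on the whole simplex]\label{thm:thoma}
Consider $p_k$ under the central measure with parameter $\omega$. If $\omega\notin\mathscr E_k$, then its standardised version satisfies \textup{(E1)--(E4)}. If $\omega\in\mathscr E_k$, then $p_k$ is deterministic or its standardised version is not asymptotically Gaussian.
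\end{theorem}

The proofs rely on the Plancherel growth process, recalled in Section \ref{sec:obs}. This process was used for character ratios by Fulman \cite{Ful06a}, and its polynomial action on $\A$ goes back to Kerov and Olshanski (see \cite{Ols10}). In Section \ref{sec:cum}, we bound the conditional cumulants of $f$ along the process by a majorant argument of Cauchy--Kovalevskaya type. In Section \ref{sec:laplace}, their truncated generating series gives an approximate martingale, and hence the Laplace transform on $\BB_n$.

Section \ref{sec:speed} controls the high frequencies by conditioning on nearly independent moves of boxes, in the spirit of \cite{GK16}. In Section \ref{sec:tail}, a Gaussian deviation competes with one long row, as it competes with one large summand in Nagaev's theory \cite{Nag69}. Section \ref{sec:thoma} contains the proof of Theorem \ref{thm:thoma}.

\section{The algebra of observables and the growth process}\label{sec:obs}

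\subsection{Transition measures and observables}
The content $\ct(\square)$ of a box is its column index minus its row index. We name the addable and removable boxes of $\lambda$ by their contents $x_i$ and $y_i$. These interlace: $x_0<y_1<x_1<\cdots<y_s<x_s$. The growth process $(\lambda^{(j)})_{j\ge0}$ starts at $\emptyset$ and moves from $\lambda$ to $\lambda+x$ with probability
\[\mu_\lambda(x)=\frac{\dim(\lambda+x)}{(|\lambda|+1)\dim\lambda}.\]
The law of $\lambda^{(n)}$ is $\PP_n$, and by \cite{Ker93b},
\begin{equation}\label{eq:G}
G_\lambda(u):=\sum_i\frac{\mu_\lambda(x_i)}{u-x_i}=\frac{\prod_i(u-y_i)}{\prod_i(u-x_i)},\qquad G_{\lambda+x}(u)=G_\lambda(u)\,\frac{(u-x)^2}{(u-x)^2-1}.
\end{equation}
For $j\ge2$, set
\[\delta_j(x)=\frac{(x+1)^j+(x-1)^j-2x^j}{j},\qquad q_j(\lambda)=\sum_{\square\in\lambda}\delta_j(\ct(\square)).\]
Then $q_2(\lambda)=|\lambda|$ and $q_j(\lambda')=(-1)^jq_j(\lambda)$. Taking logarithms in \eqref{eq:G}, we see that the moments $M_m$ of $\mu_\lambda$ are given by
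\begin{equation}\label{eq:M}
\sum_{m\ge0}M_mz^m=\exp\Big(\sum_{j\ge2}q_jz^j\Big).
\end{equation}
The mean value theorem gives
\begin{equation}\label{eq:qbound}
|q_j(\lambda)|\le(j-1)\,|\lambda|\,h(\lambda)^{j-2}.
\end{equation}

We use the following facts from \cite[Sections 1--6]{IO02}, where $jq_j$ is denoted $\widetilde p_j$.
\begin{itemize}
\item The $q_j$ generate $\A$ freely, and $q_{j+1}-p_j$ is a linear combination of the $p_i$ with $i<j$. So $q_j$ has weight $j$, and $c_f$ is the coefficient of $q_{k+1}$ in $f$.
\item The $\varSigma_\rho$ with $|\rho|+\ell(\rho)\le d$ form a basis of the observables of weight at most $d$. Moreover, $p_j-\varSigma_j$ is a combination of the $\varSigma_\rho$ with $|\rho|<j$.
\item $\EE_n[\varSigma_\rho]$ equals $n^{\downarrow|\rho|}$ if all parts of $\rho$ are $1$, and it vanishes otherwise. So if $g$ has weight $d$, then $\EE_n[g]$ is a polynomial in $n$ of degree at most $d/2$.
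\item The limit $\bar q_j$ of $n^{-j/2}\EE_n[q_j]$ is $\frac1j\binom{j}{j/2}$ for even $j$, and $0$ for odd $j$.
\end{itemize}
By the orthogonality of characters, $\var_n(\varSigma_j)=j\,n^{\downarrow j}$ for $j\ge2$, and $\EE_n[\varSigma_j\varSigma_\rho]=0$ if $|\rho|<j$.

\subsection{Long rows and long columns}
A \emph{line} is a row or a column. Let $\bar\lambda$ be obtained from $\lambda$ by deleting the first row if $\lambda_1\ge\lambda_1'$, and the first column otherwise. As diagrams, $\bar\lambda\subset\lambda$. At most two partitions $\lambda$ correspond to given $\bar\lambda$ and $h(\lambda)$.

\begin{lemma}[Deleting a line]\label{lem:line}
Let $|\lambda|=j\le n$ and $\ell=h(\lambda)\ge\sqrt n$. Then
\[\PP_j[\lambda]\le\Big(\frac{\E^2n}{\ell^2}\Big)^{\ell}\,\PP_{j-\ell}[\bar\lambda],\qquad|f(\lambda)-f(\bar\lambda)-\theta\,c_f\,\ell^k|\le C_f\,n\,\ell^{k-2},\]
where $\theta=1$ for a row, $\theta=(-1)^{k-1}$ for a column, and $C_f$ depends only on $f$.
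\end{lemma}

\begin{proof}
By conjugation, it suffices to treat a row. A standard tableau of shape $\lambda$ is determined by the entries of its first row and by a standard tableau of shape $\bar\lambda$. So $\dim\lambda\le\binom j\ell\dim\bar\lambda$, and $\PP_j[\lambda]\le n^\ell(\ell!)^{-2}\,\PP_{j-\ell}[\bar\lambda]$.

Deleting the row raises the remaining contents by $1$. As $\ell\le n$, this gives
\[q_i(\lambda)-q_i(\bar\lambda)=\ell^{i-1}+O(n\ell^{i-3})=O(\ell^{i-1}).\]
By \eqref{eq:qbound}, $q_i(\lambda)$ and $q_i(\bar\lambda)$ are $O(n\ell^{i-2})$, and hence $O(\ell^i)$. Therefore every monomial of weight at most $k+1$, other than $q_{k+1}$, changes by $O(n\ell^{k-2})$.
\end{proof}

In particular,
\begin{equation}\label{eq:box}
\PP_n[\BB_n^{\,c}]\le2\sum_{\ell>h_n}(\E^2/A^2)^\ell=O(\E^{-\sqrt n}).
\end{equation}

\section{Bounds on cumulants}\label{sec:cum}

Give the variable $x$ the weight $1$. Define $\Delta:\A\to\A[x]$ by $\Delta g=g\big((q_j+\delta_j(x))_j\big)-g$, and let $\av:\A[x]\to\A$ be the $\A$-linear map sending $x^m$ to $M_m$. Then
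\[\Delta g(\lambda,x)=g(\lambda+x)-g(\lambda),\qquad(\av g)(\lambda)=\sum_x\mu_\lambda(x)\,g(\lambda,x).\]
The map $\Delta$ lowers the weight by at least $2$, and $\av$ does not raise it.

\subsection{Two norms}
Fix real numbers $a\ge D\ge2$, and set $w_j=j^{-2}+D^{-1}$ for $j\ge2$. For $g\in\A[x]$, let $\|g\|$ be the number obtained by replacing each coefficient of $g$ by its absolute value, $q_j$ by $w_ja^j$, and $x^m$ by $a^m$. Define $\|g\|_*$ in the same way, but with $x^m$ replaced by $w_{m+2}\,a^m$. The sequence $(w_j)$ is decreasing and bounded by $1$, so
\[\|gg'\|\le\|g\|\,\|g'\|,\qquad\|gg'\|_*\le\|g\|_*\,\|g'\|,\qquad\|g\|_*\le\|g\|.\]

\begin{lemma}\label{lem:norm}
There is an absolute constant $C_0\ge1$ such that, if $g$ has weight at most $d\le D$, then
\begin{align*}
&\|\av g\|\le C_0\|g\|_*&&\text{for }g\in\A[x],\\
&\|\Delta g\|_*\le C_0\,d\,a^{-2}\|g\|,\qquad\|\Delta g\|\le C_0\,d^3a^{-2}\|g\|&&\text{for }g\in\A.
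\end{align*}
\end{lemma}

\begin{proof}
For the first bound, we need $\|M_m\|\le C_0w_{m+2}a^m$ for $m\le D$. This is clear for $m\le1$. For $m\geq 2$, \eqref{eq:M} gives
\[a^{-m}\|M_m\|=\sum_{p\ge1}\frac1{p!}\sum_{j_1+\cdots+j_p=m}w_{j_1}\cdots w_{j_p}.\]
The largest $j_i$ is at least $(m+2)/(2p)$, so its factor is at most $4p^2w_{m+2}$. Since $\sum_{j=2}^Dw_j\le2$, the sum is at most $w_{m+2}\sum_p4p^32^{p-1}/p!$.

Next, $\delta_j(x)=\frac2j\sum_{i\ge1}\binom{j}{2i}x^{j-2i}$. For $2i\le j\le D$ we have
\[\binom j{2i}a^{-2i}\le\frac{j^2}{(2i)!\,a^2},\qquad w_{j-2i+2}\le i^2w_j.\]
Since $\sum_{i\geq 1}i^2/(2i)!<1$, it follows that
\[\|\delta_j\|_*\le\frac{2j}{a^2}\,\|q_j\|,\qquad\|\delta_j\|\le\frac{2j}{a^2w_j}\,\|q_j\|\le\frac{2j\min(j^2,D)}{a^2}\,\|q_j\|.\]
For a monomial $g=\prod_iq_{j_i}$, write $\Delta g=\sum_i\delta_{j_i}\prod_{l<i}(q_{j_l}+\delta_{j_l})\prod_{l>i}q_{j_l}$. We have $\prod_l(1+2j_lD/a^2)\le\E^2$. Hence $\|\Delta g\|_*\le2\E^2a^{-2}\|g\|\sum_ij_i$ and $\|\Delta g\|\le2\E^2a^{-2}\|g\|\sum_ij_i^3$.
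\end{proof}

\subsection{Conditional cumulants}
Define formal series $S_m=\sum_{r\ge1}S_{m,r}\,t^r\in\A[[t]]$ by
\begin{equation}\label{eq:rec}
S_0=tf,\qquad S_{m+1}=S_m+\log\av\big(\exp\Delta S_m\big).
\end{equation}
The recursion says that $\exp S_{m+1}(\lambda)=\sum_x\mu_\lambda(x)\exp S_m(\lambda+x)$. Therefore
\[\exp S_m(\lambda)=\EE\big[\E^{tf(\lambda^{(j+m)})}\,\big|\,\lambda^{(j)}=\lambda\big],\qquad\kappa_n^{(r)}(f)=r!\,S_{n,r}(\emptyset).\]
By induction on $m$, the weight of $S_{m,r}$ is at most $r(k-1)+2\le r(k+1)$.

\begin{proposition}[Bounds on conditional cumulants]\label{prop:S}
There is a constant $B=B(f,k)$ with the following property. Let $R\ge1$ and $a\ge D=(k+1)R$. Then for all $m\le a^2$ and $r\le R$,
\[\|S_{m,r}\|\le a^2(Ba^{k-1})^r,\qquad\|\Delta S_{m,r}\|\le(Ba^{k-1})^r,\qquad\|S_{m+1,r}-S_{m,r}\|\le(Ba^{k-1})^r.\]
\end{proposition}

\begin{proof}
Set $\eta=(8C_0^2(k+1)^3)^{-1}$ and $C_1=\sum_{p\ge1}p^52^{-p}$, and let
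\[\theta_m=\frac{\|f\|}{\eta a^2}\Big(1+\frac{C_1}{\eta a^2}\Big)^m.\]
We prove by induction on $m$ that
\begin{equation}\label{eq:ind}
\|S_{m,r}\|\le\eta\,a^2\,r^{-5}\,\theta_m^r\qquad(r\le R).
\end{equation}
This holds for $m=0$. Assume it for $m$, and write $T_r=\Delta S_{m,r}$. By Lemma \ref{lem:norm},
\begin{equation}\label{eq:T}
\|T_r\|_*\le\frac{\theta_m^r}{8C_0\,r^4},\qquad\|T_r\|\le\frac{\theta_m^r}{8C_0\,r^2}.
\end{equation}

Expand the logarithm and the exponential in \eqref{eq:rec}. This writes $S_{m+1,r}-S_{m,r}$ as a sum over the compositions $r=r_1+\cdots+r_p$, and over the $2^{p-1}$ ways of cutting $\{1,\ldots,p\}$ into intervals $K$. Each term is $\prod_K\av\big(\prod_{i\in K}T_{r_i}\big)$, times a coefficient of modulus at most $1$.

Choose $i_0$ with $r_{i_0}\ge r/p$. By Lemma \ref{lem:norm}, the norm of such a term is at most
\[C_0^p\,\|T_{r_{i_0}}\|_*\prod_{i\ne i_0}\|T_{r_i}\|\le8^{-p}\,\theta_m^r\,\frac{p^4}{r^4}\prod_{i\ne i_0}r_i^{-2}.\]
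There are $p$ choices for $i_0$, and $\sum_{j\geq 1}j^{-2}\le2$. Summing, we obtain
\begin{equation}\label{eq:step}
\|S_{m+1,r}-S_{m,r}\|\le C_1\,r^{-4}\,\theta_m^r.
\end{equation}
Since $1+rC_1/(\eta a^2)\le(1+C_1/(\eta a^2))^r$, this proves \eqref{eq:ind} for $m+1$.

Finally, $\|f\|=O(a^{k+1})$, so $\theta_m=O(a^{k-1})$ for $m\le a^2$. The three bounds follow from \eqref{eq:ind}, \eqref{eq:T} and \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cum}]
Take $R=r$, $m=n$ and $a=(k+1)\max(\sqrt n,r)$, and use $|g(\emptyset)|\le\|g\|$.
\end{proof}

\subsection{Limiting first cumulants}
Set $\widehat q_j=n^{-j/2}q_j$. Theorem \ref{thm:cum} applied to $q_j$, $j\geq 3$, gives $\kappa_n^{(r)}(\widehat q_j)=O(n^{1-r})$. Hence
\begin{equation}\label{eq:Lp}
\widehat q_j=\bar q_j+O(n^{-1/2})\quad\text{in }L^p(\PP_n),\text{ for every }p<\infty.
\end{equation}
Let $f^{\mathrm{top}}$ be the homogeneous part of weight $k+1$ of $f$ in the variables $q_j$, and let $f_j=\frac{\partial f^{\mathrm{top}}}{\partial q_j}(\bar q)$.

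\begin{lemma}[Positivity of the variance]\label{lem:nondeg}
We have $\sigma^2>0$ if and only if $f_j\ne0$ for some $j\ge3$.
\end{lemma}

\begin{proof}
Since $\widehat q_2=1$, Taylor's formula and \eqref{eq:Lp} show that $n^{-(k+1)/2}f$ equals a constant depending on $n$, plus $\sum_{j\ge3}f_j\widehat q_j$, plus an error which is $O(1/n)$ in $L^2$. If all these $f_j$ vanish, then $\sigma^2=0$.

Otherwise, let $j$ be the largest index with $f_j\ne0$. The orthogonal projection of $\sum_{i\geq 3}f_i\widehat q_i$ on $\varSigma_{j-1}$ is $f_jn^{-j/2}\varSigma_{j-1}$. Its variance is of order $1/n$, so $\sigma^2>0$.
\end{proof}

The examples of the introduction follow, because $f_{k+1}=c_f$ and $(p_\rho)^{\mathrm{top}}=\prod_iq_{\rho_i+1}$.

\begin{lemma}[Third and fourth cumulants of characters]\label{lem:34}
For $f=\varSigma_k$, the cumulant $\kappa_n^{(3)}(Y_n)$ is $0$ if $k$ is even, and it is $k^{3/2}n^{-1/2}(1+O(1/n))$ if $k$ is odd. Moreover, $\kappa_n^{(4)}(Y_n)\sim k^2(k^2-3)/n$.
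\end{lemma}

\begin{proof}
The moment $\EE_n[\varSigma_k^r]$ is $k^r$ times the number of $r$-tuples of $k$-cycles in $\mathfrak S(n)$ whose product is the identity. There is no such triple when $k$ is even.

Suppose that such a tuple is transitive on the union of its supports, of size $d$. The Riemann--Hurwitz formula gives $2d-2\le r(k-1)$. In the case of equality, the number of conjugacy classes of such tuples in $\mathfrak S(d)$ is $1$ for $r=3$, and $k(d+1-k)=k^2$ for $r=4$ \cite[Lemma 2.1 and Theorem 4.2]{LO08}. Each class has $d!$ elements. Indeed, a deck transformation of the associated cover of the sphere by the sphere fixes the $r\ge3$ ramification points, so it is trivial.

All triples are transitive. For odd $k$, this gives $\EE_n[\varSigma_k^3]=k^3n^{(3k-1)/2}(1+O(1/n))$. A non-transitive quadruple consists of two disjoint pairs of mutually inverse cycles. Hence
\[\kappa_n^{(4)}(\varSigma_k)=k^6n^{2k-1}+3k^2\big(n^{\downarrow2k}-(n^{\downarrow k})^2\big)+O(n^{2k-2})\sim k^4(k^2-3)\,n^{2k-1}.\]
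It remains to divide by the powers of $\var_n(\varSigma_k)=kn^{\downarrow k}$.
\end{proof}

\section{Laplace transforms and mod-Gaussian convergence}\label{sec:laplace}

From now on, $\sigma^2>0$ and $n$ is large. We regard $Y_n=(f-\EE_n[f])/\sqrt{\var_n(f)}$ as a function on partitions of all sizes. By Theorem \ref{thm:cum}, $|\kappa_n^{(r)}(Y_n)|\le C^rr!\,n^{1-r/2}$ for $2\le r\le\sqrt n$. So for small $\eps$ and complex $|s|\le\eps\sqrt n$,
\begin{equation}\label{eq:Lambda}
\Lambda_n(s)=\frac{s^2}2+\frac{\kappa_n^{(3)}(Y_n)}{6}s^3+O\Big(\frac{|s|^4}{n}\Big),\qquad\Lambda_n'''(s)=O(n^{-1/2}).
\end{equation}

\begin{proposition}[Laplace transform on $\BB_n$]\label{prop:laplace}
There is $\eps>0$ such that, uniformly for complex $|s|\le\eps\sqrt n$,
\begin{equation}\label{eq:laplace}
\EE_n[\E^{sY_n};\BB_n]=\E^{\Lambda_n(s)}+O\big(\E^{-\sqrt n/2}\big)\,\E^{\Lambda_n(\operatorname{Re}s)}.
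\end{equation}
Moreover, for real $|s|\le\eps\sqrt n$ and all $n'\le n$,
\begin{equation}\label{eq:smaller}
\EE_{n'}[\E^{sY_n};\BB_n]\le2\,\E^{n-n'}\,\E^{\Lambda_n(s)}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:S} with $R=\lfloor\sqrt n\rfloor$ and $a=4(h_n+1)$. Set
\[F_m=\sum_{r\le R}S_{m,r}t^r,\qquad\tau=|t|\,Ba^{k-1}.\]

\emph{One step of the process.} Suppose $|\lambda|\le n$ and $h(\lambda)\le h_n+1$. By \eqref{eq:qbound}, $|q_j(\lambda)|\le(j-1)4^{-j}a^j\le w_ja^j$. So $|g(\lambda,x)|\le\|g\|$ for every $g\in\A[x]$ and every addable box $x$. For $m\le n$ and $\tau<1$, we deduce
\begin{equation}\label{eq:lip}
|F_m(\lambda+x)-F_m(\lambda)|\le\frac{\tau}{1-\tau},\qquad|F_{m+1}(\lambda)-F_m(\lambda)|\le\frac\tau{1-\tau}.
\end{equation}
Consider the entire function $t\mapsto\sum_x\mu_\lambda(x)\,\E^{F_m(\lambda+x)-F_{m+1}(\lambda)}-1$. By \eqref{eq:rec}, it vanishes to order $R+1$ at $0$. By \eqref{eq:lip}, it is bounded by $\E^2+1$ on the disc $\tau\le\frac12$. Assume from now on that $\tau\le\frac14$. The Schwarz lemma gives
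\begin{equation}\label{eq:harm}
\Big|\sum_x\mu_\lambda(x)\,\E^{F_m(\lambda+x)}-\E^{F_{m+1}(\lambda)}\Big|\le5\cdot2^{-R}\,\big|\E^{F_{m+1}(\lambda)}\big|.
\end{equation}

\emph{Leaving the box.} Fix $n'\le n$. For $0\le j\le n'$, set $H_j=\exp F_{n'-j}$ and
\[Z_j=\EE_j[H_j;\BB_n],\qquad W_j=\EE_j[|H_j|;\BB_n],\qquad W=\max_jW_j.\]
Suppose that $\lambda^{(j)}\in\BB_n$ and $\lambda=\lambda^{(j+1)}\notin\BB_n$. Then $\lambda$ has exactly one line of length $\ell=h_n+1$, and $\bar\lambda\in\BB_n$. One passes from $\bar\lambda$ to $\lambda$ by adding $\ell$ boxes. So $2\ell$ applications of \eqref{eq:lip} give $|H_{j+1}(\lambda)|\le\E^\ell|H_{j+1-\ell}(\bar\lambda)|$. By Lemma \ref{lem:line},
\begin{equation}\label{eq:exit}
\EE\big[|H_{j+1}(\lambda^{(j+1)})|\,;\,\lambda^{(j)}\in\BB_n,\ \lambda^{(j+1)}\notin\BB_n\big]\le2(\E^3/A^2)^\ell\,W\le2\E^{-\ell}\,W.
\end{equation}

\emph{Summing the errors.} The growing diagram never returns to $\BB_n$ after leaving it. With $\varrho=5\cdot2^{-R}+2\E^{-h_n}$, the bounds \eqref{eq:harm} and \eqref{eq:exit} therefore yield
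\[|Z_{j+1}-Z_j|\le\varrho W,\qquad W_j\le W_{j+1}+\varrho W.\]
Since $n\varrho=O(\E^{-\sqrt n/2})$, the second inequality gives $W\le2W_{n'}$. The first one then gives $|Z_{n'}-Z_0|\le2n\varrho\,W_{n'}$, that is,
\[\EE_{n'}[\E^{tf};\BB_n]=\E^{F_{n'}(\emptyset)}+O(\E^{-\sqrt n/2})\,\EE_{n'}[\E^{(\operatorname{Re}t)f};\BB_n].\]
For real $t$ this is an estimate with relative error, which we insert in the error term for complex $t$.

Now take $t=s/\sqrt{\var_n(f)}$. Then $\tau\le\frac14$ if $\eps$ is small, and $F_n(\emptyset)=t\,\EE_n[f]+\Lambda_n(s)$. This proves \eqref{eq:laplace}. The bound \eqref{eq:smaller} follows because $|F_n(\emptyset)-F_{n'}(\emptyset)|\le n-n'$ by \eqref{eq:lip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mod}]
(1) For bounded $z$, we have $zX_n=sY_n$ with $s=O(n^{1/6})$. Since $\var_n(f)=\sigma^2n^k+O(n^{k-1})$, the expansion \eqref{eq:Lambda} gives
\[\Lambda_n(s)=\frac{\sigma^2n^{1/3}z^2}{2}+\frac{Lz^3}{6}+o(1).\]
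The errors in \eqref{eq:laplace} and \eqref{eq:box} remain negligible after multiplication by $\E^{O(n^{1/3})}$. This proves both convergences.

(2) Suppose that an affine renormalisation $X_n'$ of $f$ satisfies \eqref{eq:def}. Differentiating at $z=0$ gives $\EE_n[X_n']=O(1)$ and $v_n:=\var_n(X_n')=t_n+O(1)$. Hence
\[\log\EE_n[\E^{sY_n}]\le s^2+O(1)\quad\text{for real }|s|\le\sqrt{v_n}.\]
On the other hand, the one-row partition has probability $1/n!$, and $f((n))\sim c_fn^k$ by Lemma \ref{lem:line}. As $\EE_n[f]=o(n^k)$, there is $c'>0$ such that
\[\log\EE_n[\E^{sY_n}]\ge c'|s|\,n^{k/2}-n\log n\quad\text{whenever }sc_f>0.\]
If $k\ge3$, the two bounds are incompatible at $|s|=1$. If $k=2$, they are incompatible at $|s|=(2/c')\log n$, so $v_n=O(\log^2n)$.
\end{proof}

\section{Speed of convergence}\label{sec:speed}

Let $\psi_n(\xi)=\EE_n[\E^{\I\xi Y_n}]$. Proposition \ref{prop:laplace} controls $\psi_n$ for $|\xi|\le\eps\sqrt n$. To reach the precision $1/n$, we need frequencies up to the order $n$. We write $O(n^{-\infty})$ for a quantity that is $O(n^{-K})$ for every $K$.

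\subsection{Moving one box}
For $|\lambda|=n$, set $\bar\mu_\lambda(y)=\dim(\lambda-y)/\dim\lambda$. This is a probability measure on the removable boxes. By \eqref{eq:G}, $|G_\lambda'(y)|=\mu_{\lambda-y}(y)=1/(n\bar\mu_\lambda(y))$. Also by \eqref{eq:G}, if $x$ and $x'$ are addable and distinct, then
\begin{equation}\label{eq:inter}
\mu_{\lambda+x'}(x)=\mu_\lambda(x)\,\big(1-(x-x')^{-2}\big)^{-1}.
\end{equation}
So if $x$ is addable, $y$ is removable and $|x-y|\ge2$, then
\begin{equation}\label{eq:move}
w(x,y):=\frac{\PP_n[\lambda-y+x]}{\PP_n[\lambda]}=\Big(n\,\mu_\lambda(x)\,\bar\mu_\lambda(y)\,\big(1-(x-y)^{-2}\big)\Big)^2.
\end{equation}

\begin{lemma}[Adjacent corners]\label{lem:adj}
For $1\le i\le s$, we have $n\,\mu_\lambda(x_{i-1})\,\bar\mu_\lambda(y_i)\ge\frac14$.
\end{lemma}

\begin{proof}
Set $\gamma=y_i-x_{i-1}\ge1$ and $r(z)=(z-x_{i-1})/(z-y_i)$. By \eqref{eq:G}, the quantity equals
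\[\gamma^2\prod_{j\ne i}r(y_j)\Big/\prod_{j\ne i-1}r(x_j).\]
The function $r$ is positive and decreasing on each side of $[x_{i-1},y_i]$. So $r(y_j)/r(x_j)\ge1$ for $j>i$ and for $1\le j\le i-2$. The remaining factors are $1/r(x_i)$ and, if $i\ge2$, $r(y_{i-1})/r(x_0)$. Each of them is at least $1/(\gamma+1)$.
\end{proof}

Call a partition $\lambda\in\BB_n$ of size $n$ \emph{regular} if it has at least $c_1\sqrt n$ removable boxes, and if $|\widehat q_j(\lambda)-\bar q_j|\le n^{-1/4}$ for all $j\le k+1$. If $c_1>0$ is small enough, then
\begin{equation}\label{eq:reg}
\PP_n[\lambda\text{ is not regular}]=O(n^{-\infty}).
\end{equation}
In view of \eqref{eq:box} and \eqref{eq:Lp}, only the number of removable boxes has to be discussed. Vershik and Kerov \cite{VK85} proved that $\max_\lambda\PP_n[\lambda]\le\E^{-c_0\sqrt n}$ for some $c_0>0$ and all large $n$. A partition is determined by the rows and the columns of its removable boxes. So at most $\sum_{s\le c_1\sqrt n}\binom{h_n}{s}^2$ elements of $\BB_n$ have too few of them, and this is at most $\E^{c_0\sqrt n/2}$ for small $c_1$.

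\begin{lemma}[Many good moves]\label{lem:good}
For every $\eps>0$, there exist $\eps',c_2,\eta>0$ such that the following holds for large $n$. Let $\lambda$ be regular, $\eps\sqrt n\le|\xi|\le\eps'n$ and $t=\xi/\sqrt{\var_n(f)}$. Then at least $c_2n$ pairs $(x,y)$ are \emph{good}, in the following sense:
\begin{itemize}
\item $x$ is addable, $y$ is removable and $|x-y|\ge2$;
\item $\eta\le w(x,y)\le\eta^{-1}$;
\item $\theta(x,y):=t\,(f(\lambda-y+x)-f(\lambda))$ is at distance at least $\eta$ from $2\pi\mathbb Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $s\ge c_1\sqrt n$ be the number of removable boxes. For at least $s/2$ indices $i$, both $\mu_\lambda(x_{i-1})$ and $\bar\mu_\lambda(y_i)$ are at most $4/s$. By Lemma \ref{lem:adj}, both are then at least $s/(16n)$. Call these boxes \emph{typical}. By \eqref{eq:move}, $w(x,y)\asymp1$ for typical $x$ and $y$ with $|x-y|\ge2$.

Fix a typical $y$. Then
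\[\theta(x,y)=t\,\Delta f(\lambda-y,x)-t\,\Delta f(\lambda-y,y)=\tau P(x/\sqrt n)+\text{constant},\]
where $\tau=tn^{(k-1)/2}$ and $P(u)=n^{-(k-1)/2}\Delta f(\lambda-y,u\sqrt n)$. We have $\eps/(2\sigma)\le|\tau|\le2\eps'\sqrt n/\sigma$. Uniformly over regular $\lambda$, the polynomial $P$ converges to $P_\infty(u)=\sum_j(j-1)f_j\,u^{j-2}$. This limit is not constant, by Lemma \ref{lem:nondeg}.

Remove from $[-2A,2A]$ neighbourhoods of the zeros of $P_\infty'$, of total length $c_1/10$. What remains consists of at most $k$ intervals, on which $|P'|\asymp1$. On each of them, the phase is monotone and passes near $O(|\tau|+1)$ multiples of $2\pi$. At each passage, it is within $\eta$ of that multiple for $O(\eta\sqrt n/|\tau|+1)$ integers $x$. Since $|\tau|$ is bounded below, this excludes $O(\eta\sqrt n+|\tau|)$ integers, which is at most $c_1\sqrt n/10$ if $\eta$ and $\eps'$ are small.

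Thus each of the at least $c_1\sqrt n/2$ typical boxes $y$ forms a good pair with at least $c_1\sqrt n/4$ typical boxes $x$.
\end{proof}

\subsection{High frequencies}

\begin{proposition}[Decay of the Fourier transform]\label{prop:high}
For every $\eps>0$, there is $\eps'>0$ such that $\psi_n(\xi)=O(n^{-\infty})$ uniformly for $\eps\sqrt n\le|\xi|\le\eps'n$.
\end{proposition}

\begin{proof}
Fix $\xi$, and keep the notation of Lemma \ref{lem:good}. Let $m=\lceil\log^2n\rceil$.

\emph{Choice of the moves.} Draw $m$ independent uniform pairs of integers in $[-h_n,h_n]^2$. With probability at least $\frac12$ the family is \emph{separated}, meaning that the $2m$ integers are at mutual distances at least $n^{1/4}$. For a regular $\lambda$, each pair is good with probability bounded below. So there is $c_3>0$ such that fewer than $c_3m$ pairs are good with probability $O(n^{-\infty})$.

Average over $\lambda$ and use \eqref{eq:reg}. We find a deterministic separated family such that, with $\PP_n$-probability $1-O(n^{-\infty})$, the partition $\lambda$ is regular and has at least $c_3m$ good pairs in the family. Call such a partition \emph{rich}.

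\emph{Decomposition into cubes.} A pair of the family is \emph{active} for $\lambda$ if one of its entries is addable and the other is removable. Moving the box within an active pair only affects the status of contents at distance at most $1$ from its entries. So this move keeps the pair active, and it does not affect the other pairs. These moves are therefore commuting involutions, and they split the partitions of $n$ into cubes. It suffices to prove that
\begin{equation}\label{eq:cube}
\EE_n[\E^{\I tf}\mid Q]=O(n^{-\infty})
\end{equation}
uniformly over the cubes $Q$ that contain a rich partition $\lambda$.

Write $Q=\{\lambda^v:v\in\{0,1\}^I\}$, where $I$ is the set of active pairs and $\lambda^0=\lambda$. Let $w_i$ and $\theta_i$ be the values of $w$ and $\theta$ for the $i$-th move applied to $\lambda$. We claim that
\begin{equation}\label{eq:prod}
\PP_n[\lambda^v]\,\E^{\I tf(\lambda^v)}=\PP_n[\lambda]\,\E^{\I tf(\lambda)}\,\E^{V(v)}\prod_{i\in I}(w_i\E^{\I\theta_i})^{v_i},
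\end{equation}
where $V$ is a polynomial of degree at most $k$ whose coefficients have total modulus $\varrho=O(m^kn^{-1/2})$.

To see this, let $\lambda^-$ be $\lambda$ without the removable boxes of the active pairs. Then $\lambda^v$ is obtained from $\lambda^-$ by adding one box $z_i=z_i(v_i)$ in each active pair. By \eqref{eq:inter}, $\dim\lambda^v$ is proportional to
\[\prod_i\mu_{\lambda^-}(z_i)\prod_{i<j}\big(1-(z_i-z_j)^{-2}\big)^{-1}.\]
By separation, the real part of $V$ is thus a sum of terms $O(n^{-1/2})\,v_iv_j$.

For the imaginary part, note that $q_j(\lambda^v)=q_j(\lambda)+\sum_iv_i\,d_{j,i}$, with $q_j(\lambda)=O(n^{j/2})$ and $d_{j,i}=O(n^{j/2-1})$. Expand $f(\lambda^v)$ and use $v_i^2=v_i$. The terms involving exactly one index $i$ produce $\theta_iv_i$. There are $O(m^k)$ terms involving several indices, and each has size $O(n^{(k-3)/2})$. As $t=O(n^{1-k/2})$, the claim follows.

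\emph{Cancellation in a cube.} Let $\mathbf E$ be the expectation over independent Bernoulli variables $v_i$ with parameters $w_i/(1+w_i)$. By \eqref{eq:prod},
\[\big|\EE_n[\E^{\I tf}\mid Q]\big|\le\E^{\varrho}\,\big|\mathbf E\big[\E^{\I\sum_i\theta_iv_i}\,\E^{V(v)}\big]\big|.\]
Fix $K$ and write $\E^V=\sum_{p<K}V^p/p!+O(\varrho^K)$. Each monomial of this sum involves at most $kK$ variables. Every good pair absent from the monomial contributes a factor $|1+w_i\E^{\I\theta_i}|/(1+w_i)\le1-c_4$, for some $c_4>0$. The left-hand side is therefore $O\big((1-c_4)^{c_3m-kK}+\varrho^K\big)$. Since $K$ is arbitrary, \eqref{eq:cube} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
The proposed approximation has Fourier--Stieltjes transform
\[\gamma_n(\xi)=\E^{-\xi^2/2}\Big(1+\frac{\kappa_n^{(3)}(Y_n)}{6}(\I\xi)^3\Big).\]
By Esseen's smoothing inequality \cite[Section XVI.3]{Fel71}, its error is at most a constant times
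\[\frac1n+\int_{|\xi|\le\eps'n}\frac{|\psi_n(\xi)-\gamma_n(\xi)|}{|\xi|}\,d\xi.\]
For $|\xi|\le1/n$, the numerator is $O(\xi^2)$. For $1/n\le|\xi|\le\eps\sqrt n$ with $\eps$ small, \eqref{eq:box}, \eqref{eq:Lambda} and \eqref{eq:laplace} show that it is
\[O\big(n^{-1}(\xi^4+\xi^6)\,\E^{-\xi^2/4}+\E^{-\sqrt n/2}\big).\]
In the remaining range it is $O(n^{-\infty})$, by Proposition \ref{prop:high}. This proves the expansion.

Let $f=\varSigma_k$. The maximum of $|1-y^2|\varphi(y)$ is $\varphi(0)$, so Lemma \ref{lem:34} gives the formula for odd $k$ and the upper bound for even $k$. For the lower bound when $k$ is even, take $g(y)=\E^{-y^2/2}=\int\E^{\I\xi y}\varphi(\xi)\,d\xi$. Expanding $\Lambda_n$ to one more order, we get
\[\EE_n[g(Y_n)]-\EE[g(Z)]=\frac{\kappa_n^{(4)}(Y_n)}{24}\int\xi^4\E^{-\xi^2/2}\varphi(\xi)\,d\xi+O(n^{-3/2}).\]
By Lemma \ref{lem:34}, this is of exact order $1/n$. Since $g$ has total variation $2$, its modulus is at most $2\dkol(Y_n,Z)$.
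\end{proof}

\section{Moderate and large deviations}\label{sec:tail}

\subsection{Deviations inside the box}
We use Cram\'er's change of measure. For $0\le y\le\eps\sqrt n$ with $\eps$ small, the solution of $\Lambda_n'(s)=y$ is $s=I_n'(y)=y\,(1+O(y/\sqrt n))$.

\begin{proposition}[Cram\'er's formula on $\BB_n$]\label{prop:cramer}
There is $\eps>0$ such that, for $0\le y\le\eps\sqrt n$,
\[\PP_n[Y_n\ge y,\ \BB_n]=\mathcal C_n(y)\left(1+O\Big(\frac{1+y}{\sqrt n}\Big)\right).\]
\end{proposition}

\begin{proof}
Let $s=I_n'(y)$ and $v^2=\Lambda_n''(s)=1+O(y/\sqrt n)$. Let $\mathbb Q$ be the probability measure proportional to $\E^{sY_n}1_{\BB_n}\PP_n$. By \eqref{eq:Lambda} and \eqref{eq:laplace}, for $|\xi|\le\eps\sqrt n$,
\[\EE_{\mathbb Q}[\E^{\I\xi(Y_n-y)}]=\exp\Big(-\frac{v^2\xi^2}{2}+O\Big(\frac{|\xi|^3}{\sqrt n}\Big)\Big)+O(\E^{-\sqrt n/2}).\]
For $|\xi|\le1/n$ we use instead the bound $|Y_n|=O(\sqrt n)$ on $\BB_n$, which follows from \eqref{eq:qbound}. Esseen's inequality shows that, under $\mathbb Q$, the variable $Y_n-y$ is within Kolmogorov distance $O(n^{-1/2})$ of $vZ$.

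Set $M(u)=\E^{u^2/2}(1-\Phi(u))$. By integration by parts,
\begin{align*}
\PP_n[Y_n\ge y,\ \BB_n]&=\big(1+O(\E^{-\sqrt n/2})\big)\,\E^{-I_n(y)}\,\EE_{\mathbb Q}[\E^{-s(Y_n-y)};Y_n\ge y]\\
&=\E^{-I_n(y)}\big(M(sv)+O(n^{-1/2})\big).
\end{align*}
For $u\ge0$, we have $M(u)\asymp(1+u)^{-1}$ and $(\log M)'(u)=O((1+u)^{-1})$. Since $sv=y(1+O(y/\sqrt n))$, the result follows.
\end{proof}

\subsection{The cost of long lines}
Iterate $\lambda\mapsto\bar\lambda$ until the partition lies in $\BB_n$. Let $\ell_1,\ldots,\ell_p>h_n$ be the lengths of the deleted lines, and let $\nu$ be the final partition. Set
\[u(\ell)=\frac{c\,\ell^k+C_f\,n\,\ell^{k-2}}{\sqrt{\var_n(f)}},\qquad\Gamma(\ell)=\ell\,\log\frac{\ell^2}{\E^4n}\ge\ell.\]
By Lemma \ref{lem:line}, $Y_n(\lambda)\le Y_n(\nu)+\sum_iu(\ell_i)$. In the light case this holds with $u(\ell)=0$, provided that $A^2\ge C_f/c$.

Apply Lemma \ref{lem:line} to the probabilities, and then Markov's inequality with \eqref{eq:smaller}. For every $s\in[0,\eps\sqrt n]$, we obtain
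\begin{equation}\label{eq:lines}
\PP_n[Y_n\ge y,\text{ with lengths }\ell_1,\ldots,\ell_p]\le2\,\E^{\Psi}\prod_{i=1}^p2\E^{-\ell_i},
\end{equation}
where
\[\Psi=\Lambda_n(s)-sy+\sum_i\big(s\,u(\ell_i)-\Gamma(\ell_i)\big).\]
The parameter $s$ may depend on the lengths, and $p=0$ is allowed. The sum of $\prod_i2\E^{-\ell_i}$ over all non-empty sequences of lengths is $O(\E^{-\sqrt n})$.

\begin{lemma}[Bound on the exponent]\label{lem:dich}
Fix $\zeta\in(0,1)$. Let $n$ be large, $\frac12y_n^*\le v\le\frac c\sigma n^{k/2}$, and $b=b_n(v)$. For every sequence of lengths there is $U\ge0$ such that
\[\Psi\le\Lambda_n(s)-s(y-U)-(1-\zeta)\,b\,U^{1/k}\qquad\text{for all }0\le s\le4b\,v^{1/k-1}.\]
Moreover, $b\,v^{1/k-1}=O(y_n^*)=o(\sqrt n)$.
\end{lemma}

\begin{proof}
Write $\ell=z\sqrt n$, so that $\Gamma(\ell)=2z\sqrt n\,\log(z/\E^2)$ and $u(\ell)=O(z^k)$. Call the line \emph{long} if $z^k\ge v^{1-\zeta/2}$. For a long line, $u(\ell)\sim\frac c\sigma z^k$, and hence $\Gamma(\ell)\ge(1-\zeta)\,b\,u(\ell)^{1/k}$. For any other line,
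\[\frac{\Gamma(\ell)}{u(\ell)}\ge c'\sqrt n\,z^{1-k}\ge c'\sqrt n\,v^{(1-\zeta/2)(1/k-1)}\ge4b\,v^{1/k-1},\]
so its contribution to $\Psi$ is non-positive. Let $U$ be the sum of the $u(\ell_i)$ over the long lines. The bound on $\Psi$ follows from the subadditivity of $u\mapsto u^{1/k}$. The last assertion holds because $b\asymp\sqrt n\log n\asymp(y_n^*)^{2-1/k}$.
\end{proof}

We next explain the value of $y_n^*$. Set
\[b^*=\Big(\frac\sigma c\Big)^{1/k}\frac{\sqrt n\,\log n}{2k-1}\sim b_n(y_n^*),\qquad\Theta(y,u)=\frac{y^2-((y-u)_+)^2}{2}.\]
The minimum over $u>0$ of $\frac u2+b^*u^{1/k-1}$ equals $y_n^*$, and it is attained at $u^*=\frac{2k-2}{2k-1}\,y_n^*$. Therefore $\Theta(y_n^*,u)\le b^*u^{1/k}$ for all $u\ge0$, with equality at $u^*$. By homogeneity, for all $\theta>0$,
\begin{equation}\label{eq:hom}
\Theta(\theta y_n^*,u)\le\theta^{2-1/k}\,b^*u^{1/k},\qquad\text{with equality at }u=\theta u^*.
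\end{equation}
For $y=\theta y_n^*$ with $\theta\ge1+\eta$, we have $b_n(y)/b^*=1+o(1)+O(\log\theta/\log n)$. So the equality case of \eqref{eq:hom} gives $J_n(y)\le(1-\eta')y^2/2$, which is the last assertion of Theorem \ref{thm:tail}.

\begin{proof}[Proof of Theorem \ref{thm:tail}(1)]
We have $\mathcal C_n(y)\asymp\E^{-I_n(y)}/(1+y)$. By Proposition \ref{prop:cramer} and \eqref{eq:lines}, it suffices to achieve $\Psi\le-I_n(y)$ for every sequence of lengths. In the light case, take $s=I_n'(y)$.

In general, apply Lemma \ref{lem:dich} with $v=y_n^*$ and $\zeta=\eta/2$, and take $s=I_n'((y-U)_+)$. This choice is allowed, because $s\le y_n^*\le2b^*(y_n^*)^{1/k-1}$. We get
\[\Psi\le-I_n((y-U)_+)-(1-\eta/2)\,b\,U^{1/k}.\]
Since $I_n'(x)\sim x$ for $0<x\le y_n^*$, the inequality \eqref{eq:hom} gives
\[I_n(y)-I_n((y-U)_+)\le(1+o(1))\,\Theta(y,U)\le(1+o(1))(1-\eta)\,b\,U^{1/k}.\]
Hence $\Psi\le-I_n(y)$ for large $n$.
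\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}(2)]
Write $b=b_n(y)$ and fix a small $\zeta>0$. In the stated range,
\[\min\big(y^2/8,\ b(y/2)^{1/k}\big)\le J_n(y)\le b\,y^{1/k},\]
so $J_n(y)\asymp b\,y^{1/k}\to\infty$.

\emph{Upper bound.} Apply Lemma \ref{lem:dich} with $v=y$, and take $s=\min((y-U)_+,\,4by^{1/k-1})$. Then $\Lambda_n(s)=(1+o(1))s^2/2$. If $s=(y-U)_+$, we get $\Psi\le-(1-\zeta)J_n(y)$ at once. Otherwise $s<y-U$, and
\[s(y-U)-\Lambda_n(s)\ge\frac{s(y-U)}{4}=b\,y^{1/k-1}(y-U)\ge b\,(y^{1/k}-U^{1/k}).\]
So $\Psi\le-(1-\zeta)\,b\,y^{1/k}\le-(1-\zeta)J_n(y)$ in this case too. Summing \eqref{eq:lines} over all sequences, including the empty one, gives $\PP_n[Y_n\ge y]=O(\E^{-(1-\zeta)J_n(y)})$.

\emph{Lower bound.} After conjugation if necessary, we may assume $c_f>0$. Let $u$ realise the minimum $J_n(y)$, and set
\[\ell=\Big\lceil\sqrt n\,\Big(\frac\sigma c\,(u+3\zeta y)\Big)^{1/k}\Big\rceil,\qquad n'=n-\ell.\]
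Then $\ell/h_n\to\infty$, and $n'\asymp n$ if $\zeta$ is small in terms of $\eta$. For $\nu\in\BB_n$ of size $n'$, let $\lambda=(\ell,\nu_1,\nu_2,\ldots)$. The hooks in the first row of $\lambda$ have length at most $2\ell$, and $n^{\downarrow\ell}\ge(n/\E)^\ell$. By the hook length formula,
\begin{equation}\label{eq:lower}
\frac{\PP_n[\lambda]}{\PP_{n'}[\nu]}\ge\Big(\frac{n}{4\E\ell^2}\Big)^{\ell}=\exp\big(-(1+o(1))\,b\,(u+3\zeta y)^{1/k}\big).
\end{equation}

We have $\EE_n[f]-\EE_{n'}[f]=O(\ell\,n^{(k-1)/2})=o(y\,n^{k/2})$. With $r_n=\sqrt{\var_{n'}(f)/\var_n(f)}=O(1)$, Lemma \ref{lem:line} gives
\[Y_n(\lambda)=r_nY_{n'}(\nu)+u+3\zeta y+o(y).\]
So $Y_n(\lambda)\ge y$ as soon as $\nu\in\BB_n$ and $r_nY_{n'}(\nu)\ge y-u-2\zeta y$. We bound the $\PP_{n'}$-probability of this event in two cases.
\begin{itemize}
\item If $y-u\le\zeta y$, it is at least $\frac12$, by Chebyshev's inequality and \eqref{eq:box}.
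\item Otherwise $\zeta^2y^2/2\le J_n(y)\le b\,y^{1/k}$, which forces $y=O(y_n^*)$. Then $\ell=o(n)$ and $r_n\to1$. By Proposition \ref{prop:cramer} at size $n'$, the probability is at least $\exp(-(y-u)^2/2-o(J_n(y)))$.
\end{itemize}
Together with \eqref{eq:lower}, this yields $-\log\PP_n[Y_n\ge y]\le(1+O(\zeta^{1/k})+o(1))\,J_n(y)$. We conclude by letting $\zeta\to0$.
\end{proof}

\section{The singular points of the Thoma simplex}\label{sec:thoma}

\begin{proof}[Proof of Theorem \ref{thm:thoma}]
Write $t_j=t(j,\omega)$. This is the moment of order $j-1$ of the probability measure
\[\theta_\omega=\sum_i\alpha_i\,\delta_{\alpha_i}+\sum_i\beta_i\,\delta_{-\beta_i}+\Big(1-\sum_i(\alpha_i+\beta_i)\Big)\delta_0,\]
where $\delta$ now denotes a Dirac mass. So \eqref{eq:generic} fails exactly when $s^{k-1}$ is $\theta_\omega$-almost surely constant, that is, when $\omega=(0,0)$ or $\omega\in\mathscr E_k$. If \eqref{eq:generic} holds, then (E1)--(E4) are proved in \cite{FMN20}. If $\omega=(0,0)$, they follow from Theorems \ref{thm:speed} and \ref{thm:tail} with $f=\pm p_k$.

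Let $\omega\in\mathscr E_k$. By conjugation we may assume $m_+\ge1$, so that $t_k=m^{1-k}$. The Schur function $s_\lambda(\omega)$ vanishes unless $\lambda_{m_++1}\le m_-$ \cite{BR87}. If $m=1$, the partition is therefore deterministic. Suppose $m\ge2$.

Let $z_1,\ldots,z_m\geq 0$ be the first $m_+$ coordinates $a_i$ and the first $m_-$ coordinates $b_i$, completed by zeros if necessary. The other Frobenius coordinates are bounded, and so is their number. Hence $\sum_iz_i=n+O(1)$ and, by convexity,
\[p_k=\sum_{i=1}^mz_i^k+O(1)\ge m^{1-k}n^k-O(n^{k-1}).\]
Since $\EE[\varSigma_\rho]=n^{\downarrow|\rho|}\prod_it_{\rho_i}$, we have $\EE[p_k]=m^{1-k}n^k+O(n^{k-1})$. Thus $p_k-\EE[p_k]\ge-O(n^{k-1})$ almost surely. If $\var(p_k)\asymp n^{2k-2}$, then the standardised variable is bounded from below by a constant, and it cannot be asymptotically Gaussian.

It remains to compute the variance. The variance of $\varSigma_k$ is a sum over pairs of $k$-arrangements of $\{1,\ldots,n\}$. Each pair contributes the value of the Thoma character of $\omega$ on the product of the two $k$-cycles, minus $t_k^2$.
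\begin{itemize}
\item Disjoint pairs contribute $0$. So do the pairs with one common point, because $t_{2k-1}=t_k^2$.
\item For each $1\le i,j\le k-1$, there are $\frac{k^2}2n^{\downarrow2k-2}$ pairs with two common points, indexed by the spacings of these points along the two cycles. Their product has two cycles, of lengths $i+j-1$ and $2k-1-i-j$.
\item The other pairs contribute $O(n^{2k-3})$.
\end{itemize}
Consequently,
\begin{align*}
\lim_{n\to\infty}\frac{\var(\varSigma_k)}{n^{2k-2}}&=\frac{k^2}2\left(\iint\Big(\sum_{i=1}^{k-1}s^{i-1}(s')^{k-1-i}\Big)^2\theta_\omega(ds)\,\theta_\omega(ds')-(k-1)^2t_k^2\right)\\
&=\frac{k^2(k-1)^2}{2\,m^{2k-2}}\,\big(m_+^2+m_-^2-1\big)>0.
\end{align*}
Here we used that the inner sum vanishes when $s'=-s$ and $k$ is odd. Finally, $p_k-\varSigma_k$ is a combination of the $\varSigma_\rho$ with $|\rho|<k$, and the same count shows that these have variance $O(n^{2k-3})$. So $\var(p_k)\asymp n^{2k-2}$.
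\end{proof}

\begin{remark}[Zones of normality]
For $f=\varSigma_k$, Theorem \ref{thm:tail} and Lemma \ref{lem:34} determine the zone where $\PP_n[Y_n\ge y]\sim1-\Phi(y)$. It is $o(n^{1/6})$ for odd $k$, as at a generic point of the simplex, and it is $o(n^{1/4})$ for even $k$.
\end{remark}

\begin{remark}[What is not covered]
Beyond the threshold $y_n^*$ we only obtain logarithmic asymptotics, and we do not treat light tails beyond $\eps\sqrt n$. Away from the Plancherel point, Theorem \ref{thm:thoma} concerns the moments $p_k$ and not their products. The singular graphons and permutons of \cite{FMN20} are outside the scope of our method.
\end{remark}

\end{document}
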